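\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\proofend}{\hfill $\Box$}
\numberwithin{equation}{section}

\title{A short proof of the pointwise BBM formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of H.~Brezis and H.-M.~Nguyen on almost everywhere convergence in the BBM formula. A single argument, which compares two concentric spheres, covers both Sobolev and BV functions.
\end{abstract}

\section{Introduction}

We begin with the setting of the BBM formula. Fix a dimension $d \ge 1$ and measurable functions $\rho_n : (0,+\infty) \to [0,+\infty)$ such that
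\begin{equation}\label{rho-1}
\int_0^\infty \rho_n(r) r^{d-1} \, dr = 1 \quad \mbox{for every } n,
\end{equation}
\begin{equation}\label{rho-2}
\lim_{n \to +\infty} \int_\delta^\infty \rho_n(r) r^{d-1} \, dr = 0 \quad \mbox{for every } \delta > 0,
\end{equation}
and, as in \cite{BN},
\begin{equation}\label{rho-3}
\rho_n = 0 \mbox{ on } (1,+\infty) \quad \mbox{for every } n.
\end{equation}
For $1 \le p < +\infty$, put
$$
D_{n,p}(u)(x) = \int_{\mR^d} \frac{|u(x+h)-u(x)|^p}{|h|^p} \rho_n(|h|) \, dh
\quad \mbox{and} \quad
\gamma_{d,p} = \int_{\mS^{d-1}} |\sigma_1|^p \, d\sigma,
$$
where $\mS^0$ carries the counting measure. J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM} discovered that, for $u \in W^{1,p}(\mR^d)$,
$$
\lim_{n \to +\infty} \int_{\mR^d} D_{n,p}(u) = \gamma_{d,p} \int_{\mR^d} |\nabla u|^p.
$$
J.~D\'avila \cite{Davila} extended this to $p=1$ and $u \in BV(\mR^d)$; see \cite{Nguyen} for later developments.

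The purpose of this note is to give a simple proof of the pointwise form of this formula, which consists of the next two theorems. For $u \in BV_{\loc}(\mR^d)$, we write $\nabla u = \nabla^{ac} u \, dx + \nabla^s u$ for the Lebesgue decomposition of the gradient.

\begin{theorem}\label{thm1}
Assume that $1 \le p < +\infty$ and $u \in W^{1,p}_{\loc}(\mR^d)$. For a.e. $x \in \mR^d$,
\begin{equation}\label{taylor}
\lim_{n \to +\infty} \int_{\mR^d} \frac{|u(x+h)-u(x)-\nabla u(x) \cdot h|^p}{|h|^p} \rho_n(|h|) \, dh = 0,
\end{equation}
and therefore $D_{n,p}(u)(x) \to \gamma_{d,p} |\nabla u(x)|^p$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume that $u \in BV_{\loc}(\mR^d)$. For a.e. $x \in \mR^d$,
\begin{equation}\label{taylor-BV}
\lim_{n \to +\infty} \int_{\mR^d} \frac{|u(x+h)-u(x)-\nabla^{ac} u(x) \cdot h|}{|h|} \rho_n(|h|) \, dh = 0,
\end{equation}
and therefore $D_{n,1}(u)(x) \to \gamma_{d,1} |\nabla^{ac} u(x)|$.
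\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of H.~Brezis and H.-M.~Nguyen \cite{BN}. They extend the $L^p$-differentiability theorem of A.~P.~Calder\'on and A.~Zygmund \cite{CZ}. For non-increasing $\rho_n$, Theorem~\ref{thm1} had been obtained by D.~Spector \cite[Theorem 1.7]{Spector}.

In \cite{BN}, the gradient is integrated along whole rays issuing from $x$, which produces the singular weight $|y-x|^{1-d}$. Theorem~\ref{thm1} is then derived from a bound by the maximal function, the weak type $(1,1)$ inequality, and a density argument. Theorem~\ref{thm2} has a separate and much longer proof, in which mollified measures are passed to the limit against this weight. In a related direction, H.~Brezis and P.~Mironescu \cite{BM} have unified many results on non-local gradients by means of an auxiliary kernel, built from $\rho_n$, and the theory of approximations to the identity.
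\end{remark}

Our proof integrates only from the sphere of radius $s$ to the sphere of radius $2s$. The resulting inequality has no singular weight, so it extends to Sobolev and BV functions alike by Fatou's lemma. Summing a geometric series, we find that the Taylor remainder is $o(r)$ in $L^p$ mean on the sphere of radius $r$, for $r$ outside a null set. The integrals in \eqref{taylor} and \eqref{taylor-BV} are just averages over $r$. No maximal inequality, Poincar\'e inequality, or auxiliary kernel is invoked. Apart from basic integration theory, we use only Lebesgue's differentiation theorem (see \cite[Sections 1.6 and 1.7]{EG}): \emph{if $f \in L^p_{\loc}(\mR^d)$ is scalar or vector valued, and $\nu$ is a Radon measure singular with respect to Lebesgue measure, then, for a.e. $x \in \mR^d$,}
\begin{equation}\label{lebesgue}
\int_{B(x,r)} |f - f(x)|^p = o(r^d) \quad \mbox{and} \quad |\nu|\big(B(x,r)\big) = o(r^d) \quad \mbox{as } r \to 0.
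\end{equation}

\begin{remark}
The ingredients are classical. Working at a Lebesgue point of the gradient is the usual route to $L^p$-differentiability \cite[Section 6.1]{EG}. It is also the route of \cite{Spector}, where dyadic annuli are combined with the Sobolev--Poincar\'e inequality on balls. Telescoping over dyadic scales is a standard device, found for instance in S.~Campanato \cite{Campanato}. The point here is to telescope on spheres, where $\rho_n$ is constant, so that its monotonicity is irrelevant.
\end{remark}

Section~\ref{sect-ae} contains the entire proof of both theorems. Section~\ref{sect-misc} gives two complements, one of which answers a question raised in \cite{BN}.

\section{Convergence almost everywhere in the Sobolev and BV cases}\label{sect-ae}

We write $B_r = B(0,r)$ and work with Borel representatives. When $p=1$ and $v \in BV_{\loc}(\mR^d)$, the symbol $\int_{B_r} |\nabla v|^p$ stands for the total variation $|\nabla v|(B_r)$.

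\begin{lemma}\label{lem}
Let $v \in W^{1,p}_{\loc}(\mR^d)$, or let $p=1$ and $v \in BV_{\loc}(\mR^d)$. Set
$$
m(r) = \Big( \int_{\mS^{d-1}} |v(r\sigma)|^p \, d\sigma \Big)^{1/p}
\quad \mbox{and} \quad
\omega(r) = \sup_{0 < s \le r} \Big( \frac{1}{s^d} \int_{B_{3s}} |\nabla v|^p \Big)^{1/p}.
$$
If $\int_{B_r} |v|^p = o(r^d)$ as $r \to 0$, then
$$
m(r) \le r \, \omega(r) \quad \mbox{for a.e. } r > 0.
$$
\end{lemma}

\noindent{\bf Proof.} For smooth $w$ and $s>0$, the fundamental theorem of calculus and H\"older's inequality give
\begin{equation}\label{two-spheres}
\begin{split}
\int_{\mS^{d-1}} |w(2s\sigma) - w(s\sigma)|^p \, d\sigma
&\le s^{p-1} \int_{\mS^{d-1}} \int_s^{2s} |\nabla w(t\sigma)|^p \, dt \, d\sigma \\
&\le s^{p-d} \int_{B_{2s}} |\nabla w|^p.
\end{split}
\end{equation}
Apply this to standard mollifications $v_j$ of $v$. By Jensen's inequality, $\int_{B_{2s}} |\nabla v_j|^p \le \int_{B_{3s}} |\nabla v|^p$ for large $j$. Moreover $v_j \to v$ a.e. in $\mR^d$, hence a.e. on $\partial B_s \cup \partial B_{2s}$ for a.e. $s$. Fatou's lemma and the triangle inequality in $L^p(\mS^{d-1})$ thus yield
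$$
m(2s) \le m(s) + s \, \omega(s) \quad \mbox{for a.e. } s > 0.
$$
For a.e. $r>0$, this holds at all the radii $s = r/2, r/4, \dots$, whose sum is $r$. Hence
\begin{equation}\label{telescope}
m(r) \le m(2^{-k} r) + r \, \omega(r) \quad \mbox{for every } k \ge 1.
\end{equation}
Finally, for every $R>0$, the hypothesis gives
$$
\int_0^R m(2^{-k} r)^p \, r^{d-1} \, dr = 2^{kd} \int_{B_{2^{-k}R}} |v|^p \to 0 \quad \mbox{as } k \to +\infty.
$$
By Fatou's lemma, $\liminf_{k} m(2^{-k} r) = 0$ for a.e. $r>0$, and we conclude by \eqref{telescope}. \proofend

\medskip
\noindent{\bf Proof of Theorems~\ref{thm1} and \ref{thm2}.} In the Sobolev case, read $\nabla^{ac} u = \nabla u$ and $\nabla^s u = 0$; in the BV case, read $p=1$. Almost every $x$ satisfies \eqref{lebesgue} with $f = u$, with $f = \nabla^{ac} u$, and with $\nu = \nabla^s u$. Fix such an $x$ and set
$$
V = \nabla^{ac} u(x) \quad \mbox{and} \quad v(h) = u(x+h) - u(x) - V \cdot h.
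$$
Then $\int_{B_r} |v|^p = o(r^d)$ and
\begin{equation}\label{gradient}
\int_{B_r} |\nabla v|^p = \int_{B(x,r)} |\nabla^{ac} u - V|^p + |\nabla^s u|\big(B(x,r)\big) = o(r^d).
\end{equation}
So Lemma~\ref{lem} applies, the non-decreasing function $\omega$ is finite, and $\omega(\delta) \to 0$ as $\delta \to 0$. In polar coordinates, by \eqref{rho-1} and \eqref{rho-3}, we have for $0 < \delta < 1$
\begin{equation}\label{average}
\begin{split}
\int_{\mR^d} \frac{|v(h)|^p}{|h|^p} \rho_n(|h|) \, dh
&= \int_0^1 \Big( \frac{m(r)}{r} \Big)^p \rho_n(r) r^{d-1} \, dr \\
&\le \omega(\delta)^p + \omega(1)^p \int_\delta^1 \rho_n(r) r^{d-1} \, dr.
\end{split}
\end{equation}
Let $n \to +\infty$, using \eqref{rho-2}, and then $\delta \to 0$. This proves \eqref{taylor} and \eqref{taylor-BV}.

The limit of $D_{n,p}(u)(x)$ follows from the triangle inequality in the space $L^p(|h|^{-p} \rho_n(|h|) \, dh)$, in which $h \mapsto V \cdot h$ has norm $\gamma_{d,p}^{1/p} |V|$ by \eqref{rho-1}. \proofend

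\begin{remark}
The exceptional set is explicit and does not depend on $(\rho_n)$: convergence holds at every point where the three instances of \eqref{lebesgue} do.
\end{remark}

\section{Miscellaneous results}\label{sect-misc}

\subsection{Mollifiers with unbounded support}

Assumption \eqref{rho-3} can be dropped in Theorem~\ref{thm1} if $\nabla u \in L^p(\mR^d)$, and in Theorem~\ref{thm2} if $\nabla u$ is a finite measure. Indeed, \eqref{gradient} then shows that $\omega$ is bounded on $(0,+\infty)$. It suffices to extend the integrals in \eqref{average} to $+\infty$ and to replace $\omega(1)$ by $\sup \omega$.

\subsection{On a question of Brezis and Nguyen}

Let $1 \le p < d$ and $u \in W^{1,p}_{\loc}(\mR^d)$. When the $\rho_n$ are non-increasing, it follows from \cite[Theorem 1.7]{Spector} that
\begin{equation}\label{higher}
\lim_{n \to +\infty} D_{n,q}(u)(x) = \gamma_{d,q} |\nabla u(x)|^q \quad \mbox{for a.e. } x \in \mR^d
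\end{equation}
for $q$ up to the Sobolev exponent $pd/(d-p)$. For $p=1$, it is asked in \cite[Remark 5]{BN} whether monotonicity can be removed. The answer is negative for every $q>1$. As the use of spheres suggests, the threshold for general mollifiers is the trace exponent.

\begin{proposition}
Let $1 \le p < d$ and $\bar p = p(d-1)/(d-p)$.
\begin{enumerate}
\item If $1 \le q \le \bar p$, then \eqref{higher} holds for all $u \in W^{1,p}_{\loc}(\mR^d)$ and all $(\rho_n)$ satisfying \eqref{rho-1}--\eqref{rho-3}.
\item If $q > \bar p$, there are a compactly supported $u \in W^{1,p}(\mR^d)$ and a sequence $(\rho_n)$ satisfying \eqref{rho-1}--\eqref{rho-3} such that
$$
\limsup_{n \to +\infty} D_{n,q}(u)(x) = +\infty \quad \mbox{whenever } 1/2 \le |x| < 1.
$$
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Let $1 \le q \le \bar p$. The trace inequality \cite[Theorem 5.36]{AF} states that $\|f\|_{L^q(\mS^{d-1})} \le C \|f\|_{W^{1,p}(B_1)}$ for smooth $f$. Take $f(y) = w(2sy) - w(sy)$, which is unchanged when a constant is added to $w$. Poincar\'e's inequality on $B_{2s}$ then gives
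$$
\Big( \int_{\mS^{d-1}} |w(2s\sigma) - w(s\sigma)|^q \, d\sigma \Big)^{1/q}
\le C s \Big( \frac{1}{s^d} \int_{B_{2s}} |\nabla w|^p \Big)^{1/p},
$$
with $C = C(d,p,q)$. Use this in place of \eqref{two-spheres}, and define $m$ with the exponent $q$, leaving $\omega$ unchanged. The proof of Lemma~\ref{lem} gives $m(r) \le C r \omega(r)$ for a.e. $r$, provided that $\int_{B_r} |v|^q = o(r^d)$. Since $u \in L^q_{\loc}(\mR^d)$ by the Sobolev embedding, \eqref{lebesgue} shows that the Taylor remainder $v$ has this property for a.e. $x$. The argument from \eqref{average} onward, with the exponent $q$, yields \eqref{higher}.

Now let $q > \bar p$. Choose $a$ with $(d-1)/q < a < (d-p)/p$ and set $u(y) = (|y|^{-a} - 1)_+$. Then $u \in W^{1,p}(\mR^d)$, because $(a+1)p < d$. For $k \ge 1$ and $2^{k-1} \le n < 2^k$, put $\ell = 2^{-k}$, $J_n = [n\ell, (n+1)\ell)$, and
$$
\rho_n(r) = \frac{1}{\ell \, r^{d-1}} \Big[ \Big(1 - \frac1k\Big) \mathbf{1}_{(0,\ell)}(r) + \frac1k \, \mathbf{1}_{J_n}(r) \Big].
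$$
Conditions \eqref{rho-1}--\eqref{rho-3} hold, and for each $k$ the intervals $J_n$ partition $[1/2,1)$.

Fix $x$ with $1/2 \le |x| < 1$. Given $k$, choose $n \in [2^{k-1}, 2^k)$ with $|x| \in J_n$. Let $t$ be the midpoint of $J_n$ and let $z = x - t x/|x|$, so that $|z| \le \ell/2$ and $|z-x| = t$. Every $y \in B(z,\ell/2)$ satisfies $|y| < \ell$ and $|y-x| \in J_n$. Integrating over this ball only, we obtain
$$
D_{n,q}(u)(x) \ge \frac{|B_{\ell/2}|}{k \ell} \, (\ell^{-a} - 2^a)^q
= \frac{|B_{1/2}|}{k} \, 2^{-k(d-1)} (2^{ka} - 2^a)^q.
$$
The right-hand side tends to $+\infty$ with $k$, since $aq > d-1$. \proofend

\end{document}
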